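\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\cyc}{cyc}

\title{A short proof of the Ore-type theorem for antidirected\\ Hamilton cycles in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle in an oriented graph $G$ is antidirected if each of its vertices is a source or a sink of the cycle. Cai, Wang, Wang and Zhang proved that if $G$ has large even order $n$, and $d^+(x)+d^-(y)\geqslant(3n+2)/4$ whenever $xy$ is not an edge, then $G$ has an antidirected Hamilton cycle. Their proof combines Hamiltonicity theorems for robust outexpanders with a stability analysis. We give a short, self-contained proof that needs neither. By counting perfect matchings, we split almost all of $G$ into $O(n/\log n)$ antidirected cycles and single edges, and we insert all of them into one short antidirected cycle. The only external tool is the Chernoff bound.
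\end{abstract}

\noindent{\bf Keywords:} \texttt{antidirected cycle, Ore-type condition, oriented graph, perfect matching, absorption}

\section{Introduction}

Exact degree conditions for Hamilton cycles often have short proofs in graphs and much longer ones in oriented graphs. This paper gives a short proof of one such result for oriented graphs. We recall the background for graphs and for digraphs, and then describe the argument.

\subsection{Hamilton cycles in graphs}

By Dirac's theorem \cite{Dirac}, a graph of order $n\geqslant3$ is Hamiltonian if all degrees are at least $n/2$. Ore \cite{Ore} showed that it is enough to have $d(x)+d(y)\geqslant n$ for all non-adjacent $x$ and $y$. His argument exchanges two edges for two others, and Bondy and Chv\'atal \cite{BC} developed this exchange into the closure method. A counting form of that method is one of our ingredients.

\subsection{Hamilton cycles in digraphs and oriented graphs}

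For a digraph $G$, let $\delta^0(G)$ be the least in-degree or out-degree of a vertex, and put
$$\sigma_{+-}(G)=\min\{d^+(x)+d^-(y): x,y\in V(G),\ x\neq y,\ xy\notin E(G)\}.$$
Woodall \cite{Woodall} proved that $\sigma_{+-}(G)\geqslant n$ forces a directed Hamilton cycle in a digraph of order $n$. For large oriented graphs, the corresponding exact conditions are $\delta^0(G)\geqslant(3n-4)/8$, due to Keevash, K\"uhn and Osthus \cite{KKO}, and $\sigma_{+-}(G)\geqslant(3n-3)/4$, due to Chang, Cheng, Dai, Ouyang and Wang \cite{Chang}.

Antidirected Hamilton cycles exist only when $n$ is even. For large even $n$, DeBiasio and Molla \cite{DM} found one in every digraph with $\delta^0(G)\geqslant n/2+1$. Wang, Wang and Zhang \cite{WWZ} showed that a large oriented graph with $\delta^0(G)\geqslant(3n-1)/8$ contains Hamilton cycles of all orientations. The Ore-type problem for the antidirected orientation was solved by Cai, Wang, Wang and Zhang \cite{CWWZ}.

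\subsection{Main result}

We give a new proof of their theorem.

\begin{theorem}[\cite{CWWZ}]\label{THM-main}
There is an integer $n_0$ with the following property. If $G$ is an oriented graph of even order $n\geqslant n_0$ and $\sigma_{+-}(G)\geqslant(3n+2)/4$, then $G$ has an antidirected Hamilton cycle.
\end{theorem}

They also showed that the bound cannot be lowered. For completeness we verify this using two of their examples.

\begin{proposition}[\cite{CWWZ}]\label{PROP-sharp}
For every even $n\geqslant8$, some oriented graph $G$ of order $n$ with $\sigma_{+-}(G)\geqslant\lceil(3n+2)/4\rceil-1$ has no antidirected Hamilton cycle.
\end{proposition}

The proof of Theorem \ref{THM-main} in \cite{CWWZ} has two cases. If $G$ is a robust outexpander, it applies a theorem of Taylor \cite{Taylor}, originally proved with the regularity lemma. Otherwise it determines the approximate structure of $G$, builds a path through the atypical vertices, and closes this path with a second theorem on robust outexpanders \cite{DT}. DeBiasio \cite{DeBiasio} recently proved both expander theorems without the regularity lemma, using graph containers and sorting networks. This gives a regularity-free proof of Theorem \ref{THM-main}, in which the structural analysis is unchanged.

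Our proof uses no expansion and no structural description of $G$. Its starting point is that a single edge is antidirected whichever way it points, so the covering can be done with perfect matchings of the \emph{underlying} graph. This graph satisfies Ore's condition with much room to spare, and therefore has very many perfect matchings. A fraction at least $2^{-n}$ of them have the same set of tails. The union of any two of these consists of antidirected cycles and single edges, and some such union has only $O(n/\log n)$ components. It remains to merge the components. We do this by setting aside, in advance, a short antidirected cycle through a random matching.

Several ingredients have earlier sources. Proposition \ref{PROP-semi} is a case of \cite[Proposition 3.6]{CWWZ}. Lemma \ref{LEM-cross} follows the degree count of \cite[Lemma 4.4]{CWWZ}; we observe that this count works without the approximate structure assumed there. Counting perfect matchings by switchings is classical, see \cite{JS}, and \cite{KL} for an Ore-type instance. Permanent estimates were used to find cycle factors with few cycles in, for example, \cite{FKS,Kriv}. The random choice of absorbers is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and absorption was applied to antidirected cycles in \cite{DM}. Connectivity by antidirected walks was used in \cite{SZ}. What is new here is the covering by matchings with a common set of tails, and the treatment of extremal and non-extremal graphs by a single connecting lemma.

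\paragraph*{Organization of the paper.} Section \ref{SEC-notation} fixes notation, and Section \ref{SEC-pre} collects the preliminary results, including two counting lemmas. Theorem \ref{THM-main} is proved in Section \ref{SEC-proof} and Proposition \ref{PROP-sharp} in Section \ref{SEC-sharp}. Section \ref{SEC-conclusion} contains closing remarks.

\section{Notation}\label{SEC-notation}

An {\bf oriented graph} $G$ is an orientation of a simple graph, its {\bf underlying graph}. The edge $xy$ goes from its {\bf tail} $x$ to its {\bf head} $y$. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$, and $d^+(v)$ and $d^-(v)$ for their sizes, and we put $d(v)=d^+(v)+d^-(v)$. A second argument, as in $d^+(v,X)$, restricts the count to a set $X$. A {\bf matching} of $G$ is a set of vertex-disjoint edges. A path or cycle is {\bf antidirected} if none of its vertices is the head of one of its edges and the tail of another.

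The {\bf bipartite representation} of $G$ is the undirected graph $H$ with two copies $v^+,v^-$ of each $v\in V(G)$, and with an edge $x^+y^-$ for each $xy\in E(G)$. We identify these two edges. The {\bf sides} of $H$ are $\{v^+:v\in V(G)\}$ and $\{v^-:v\in V(G)\}$. Note that $d_H(v^\pm)=d^\pm(v)$, and that the antidirected cycles of $G$ are precisely the cycles of $H$ that use at most one copy of each vertex. Given a partition $V(H)=U_1\cup U_2$, an edge is {\bf crossing} if it has one end in each part.

The number of perfect matchings of a graph $F$ is $\PM(F)$, and the number of cycles of a permutation $\pi$, including fixed points, is $\cyc(\pi)$. Logarithms are to base $2$, and asymptotic notation refers to $n\to\infty$.

\section{Preparation}\label{SEC-pre}

We use the Chernoff bound in the following form.

\begin{lemma}[{\cite[Corollary 2.3]{JLR}}]\label{LEM-chernoff}
If $X$ is a binomial random variable with mean $\mu$ and $0<\varepsilon\leqslant1$, then $\mathbb{P}(|X-\mu|\geqslant\varepsilon\mu)\leqslant2e^{-\varepsilon^2\mu/3}$.
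\end{lemma}

The Ore-type condition gives a linear lower bound on all semidegrees.

\begin{proposition}\label{PROP-semi}
If $G$ is an oriented graph of order $n\geqslant2$ with $\sigma_{+-}(G)\geqslant3n/4$, then $\delta^0(G)\geqslant n/6$.
\end{proposition}

\begin{proof}
Let $d^+(v)=r$ and $Y=V(G)\setminus(N^+(v)\cup\{v\})$. If $Y=\emptyset$, then $r=n-1$. Otherwise some $y\in Y$ has at most $(|Y|-1)/2$ in-neighbors in $Y$, so $d^-(y)\leqslant(|Y|-1)/2+r+1=(n+r)/2$. As $vy\notin E(G)$, we get $3n/4\leqslant r+(n+r)/2$, that is, $r\geqslant n/6$. In-degrees are treated by reversing all edges.
\end{proof}

The next lemma is the counting form of the closure method. It says that joining pairs of large degree sum increases the number of perfect matchings by at most an exponential factor.

\begin{lemma}\label{LEM-closure}
Let $F\subseteq F'$ be graphs on the same $2k$ vertices. If $d_F(u)+d_F(v)\geqslant8k/3$ for every $uv\in E(F')\setminus E(F)$, then $\PM(F')\leqslant16^k\PM(F)$.
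\end{lemma}

\begin{proof}
Let $a_j$ count the perfect matchings of $F'$ with at most $j$ edges outside $F$. Take such a matching $M$ with exactly $j\geqslant1$ edges outside $F$, and write $x'$ for the partner of $x$ in $M$. There are $2j$ ordered pairs $(u,v)$ with $uv\in M\setminus E(F)$. For each of them, at least $d_F(u)+d_F(v)-2k\geqslant2k/3$ vertices $x$ satisfy $ux,vx'\in E(F)$, and any such $x$ differs from $u$ and $v$. Replacing $uv,xx'$ by $ux,vx'$ gives a perfect matching $M'$ with at most $j-1$ edges outside $F$. The triple $(M',u,v)$ determines $x$ and $M$, so
$$(a_j-a_{j-1})\cdot2j\cdot\frac{2k}{3}\leqslant(2k)^2a_{j-1},\qquad\text{that is,}\qquad a_j\leqslant\frac{3k+j}{j}\,a_{j-1}.$$
Hence $\PM(F')=a_k\leqslant\binom{4k}{k}a_0\leqslant16^k\PM(F)$.
\end{proof}

A graph with many perfect matchings has a partition into few antidirected pieces, however it is oriented.

\begin{lemma}\label{LEM-cover}
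Let $F$ be a graph on $2k\geqslant4$ vertices with $\PM(F)\geqslant2^{-8k}k!$. Then the vertex set of any orientation of $F$ can be covered by at most $12k/\log k$ vertex-disjoint antidirected cycles and single edges.
\end{lemma}

\begin{proof}
The tails of a perfect matching form one of at most $2^{2k}$ sets. So at least $2^{-10k}k!$ perfect matchings have the same set of tails $X=\{x_1,\ldots,x_k\}$. Fix one of them, $M=\{x_1y_1,\ldots,x_ky_k\}$. Each of these matchings has the form $M_\pi=\{x_1y_{\pi(1)},\ldots,x_ky_{\pi(k)}\}$ for a permutation $\pi\in S_k$. Choose one with $q=\cyc(\pi)$ as small as possible. The standard identity $\sum_{\rho\in S_k}z^{\cyc(\rho)}=z(z+1)\cdots(z+k-1)$, with $z=k$, gives
$$2^{-10k}k!\cdot k^{q}\leqslant\sum_{\rho\in S_k}k^{\cyc(\rho)}=k!\binom{2k-1}{k}\leqslant2^{2k}k!.$$
Thus $q\leqslant12k/\log k$. The union $M\cup M_\pi$ is spanning and has $q$ components, each a single edge or a cycle. All its edges go from $X$ to the complement of $X$, so the cycles are antidirected.
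\end{proof}

\section{Proof of Theorem \ref{THM-main}}\label{SEC-proof}

Throughout this section, $n$ is even and sufficiently large, $G$ is an oriented graph of order $n$ with $\sigma_{+-}(G)\geqslant(3n+2)/4$, and $H$ is its bipartite representation. By Proposition \ref{PROP-semi}, every vertex of $H$ has degree at least $n/6$. Applying the degree condition to both $(x,y)$ and $(y,x)$ gives
\begin{equation}\label{EQ-ore}
d(x)+d(y)\geqslant3n/2+1\quad\text{for all distinct non-adjacent }x,y\in V(G).
\end{equation}

We begin with the only step that needs the exact value of the bound.

\begin{lemma}\label{LEM-cross}
Let $V(H)=U_1\cup U_2$ be a partition in which each part contains at least four vertices from each side of $H$. Then there are two crossing edges that are vertex-disjoint in $G$.
\end{lemma}

\begin{proof}
Partition $V(G)$ into the sets
\begin{align*}
A&=\{v:v^+\in U_1,\ v^-\in U_1\},& B&=\{v:v^+\in U_2,\ v^-\in U_1\},\\
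C&=\{v:v^+\in U_2,\ v^-\in U_2\},& D&=\{v:v^+\in U_1,\ v^-\in U_2\}.
\end{align*}
Every edge inside $B$, inside $D$, or between $A$ and $C$ is crossing, and no edge inside $A$ is crossing. Exchanging $U_1$ and $U_2$ if necessary, assume that $|A|\leqslant|C|$.

Suppose the lemma fails. Then the crossing edges, if there are any, form a star or a triangle in $G$, and such a triangle has at most one vertex in $A$. So there is a vertex $z$ such that $G-z$ has at most one crossing edge, and this edge has no end in $A$. Remove $z$ from the set containing it, so that now $|A|+|B|+|C|+|D|=n-1$ and $|A|\leqslant|C|+1$. Call a vertex of $G-z$ \emph{clean} if it lies on no crossing edge of $G-z$. At most two vertices of $G-z$ are not clean, and neither is in $A$.

A clean vertex of $B$ has no neighbor in $B$, so its degree is at most $n-|B|$. If $|B|>(n-2)/4$, then two such vertices violate (\ref{EQ-ore}). The same applies to $D$. Hence
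$$|B|,|D|\leqslant(n-2)/4\qquad\text{and}\qquad|A|+|C|\geqslant n/2.$$
In particular, $C$ contains a clean vertex $c$. If there is a vertex $a\in A$, then $a$ has no neighbor in $C$ and $c$ has none in $A$. Thus $d(a)+d(c)\leqslant2(n-1)-|A|-|C|\leqslant3n/2-2$, contrary to (\ref{EQ-ore}).

So $A=\emptyset$. The assumption on $U_1$ now gives $|B|,|D|\geqslant3$, so there are clean vertices $u\in B$ and $w\in D$. They satisfy $N^+(w)\subseteq B\cup\{z\}$ and $N^-(u)\subseteq D\cup\{z\}$. In particular $wc,cu\notin E(G)$, and therefore
$$3n/2+1\leqslant d^+(w)+d^-(c)+d^+(c)+d^-(u)\leqslant(|B|+1)+(n-1)+(|D|+1)\leqslant3n/2,$$
a contradiction.
\end{proof}

We can now pass a short antidirected cycle through almost all of any small matching.

\begin{lemma}\label{LEM-connect}
Let $M$ be a matching of $G$ with $1\leqslant|M|\leqslant n/20000$. Then some antidirected cycle of order at most $42(|M|+2)$ contains all but at most five edges of $M$.
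\end{lemma}

\begin{proof}
Form $R\subseteq V(H)$ by choosing one of $v^+,v^-$ for each $v\in V(G)$, uniformly and independently. By Lemma \ref{LEM-chernoff} and the union bound, we may fix $R$ so that $d_H(u,R)\geqslant0.49\,d_H(u)$ for all $u\in V(H)$. Since $d_H(u)\geqslant n/6$, it follows that
\begin{equation}\label{EQ-R}
d_H(u,R\setminus W)\geqslant0.45\,d_H(u)>n/14\quad\text{for all }u\in V(H)\text{ and all }W\subseteq R\text{ with }|W|\leqslant n/150.
\end{equation}

\begin{claim}\label{CLM-two}
If $W\subseteq R$ and $|W|\leqslant n/150$, then $H[R\setminus W]$ has at most two components, and each of its shortest paths has fewer than $40$ vertices.
\end{claim}

\begin{proof}
Suppose there are three components. By (\ref{EQ-R}) we can choose an edge $x_i^+y_i^-$ in each of them, for $i\in\mathbb{Z}_3$. The six ends are copies of distinct vertices of $G$, and their neighborhoods in $R\setminus W$ are pairwise disjoint. Also $x_iy_{i+1}\notin E(G)$ for each $i$. So (\ref{EQ-R}) gives
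$$n=|R|\geqslant0.45\sum_{i\in\mathbb{Z}_3}\big(d^+(x_i)+d^-(y_{i+1})\big)\geqslant0.45\cdot\frac{9n}{4}>n,$$
a contradiction. On a shortest path with at least $40$ vertices, the $14$ vertices in positions $1,4,\ldots,40$ would have pairwise disjoint neighborhoods in $R\setminus W$. This contradicts (\ref{EQ-R}).
\end{proof}

If $H[R\setminus W_0]$ is disconnected for some $W_0\subseteq R$ with $|W_0|\leqslant n/300$, fix such a set and let $R_1,R_2$ be the vertex sets of the two components. Otherwise put $W_0=R_2=\emptyset$ and $R_1=R$. Let $U_1$ consist of the vertices of $H$ with at least $n/28$ neighbors in $R_1$, and let $U_2=V(H)\setminus U_1$. By (\ref{EQ-R}), every vertex of $U_i$ has at least $n/28$ neighbors in $R_i$, and $R_i\subseteq U_i$. Moreover, if $U_2\neq\emptyset$, then both $R_1$ and $R_2$ contain more than $n/14$ vertices from each side of $H$.

\begin{claim}\label{CLM-join}
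Let $u,v$ lie in the same part $U_i$, and let $W\subseteq R$ with $|W|\leqslant n/300$. Then $H[R\setminus W]$ contains a path with at most $40$ vertices from a neighbor of $u$ to a neighbor of $v$.
\end{claim}

\begin{proof}
Both $u$ and $v$ have a neighbor in $R_i\setminus W$. These neighbors lie in the same component of $H[R\setminus(W_0\cup W)]$. Indeed, if $R_2=\emptyset$, then this graph is connected. If $R_2\neq\emptyset$, then both $R_1\setminus W$ and $R_2\setminus W$ are non-empty, so by Claim \ref{CLM-two} they are its two components. A shortest path between the two neighbors is as required.
\end{proof}

If $U_2=\emptyset$, let $M'=M$. Otherwise take crossing edges $e_1,e_2$ as in Lemma \ref{LEM-cross}. Delete from $M$ the at most four edges that meet $e_1$ or $e_2$ in $G$, delete one more crossing edge if an odd number of them remain, and add $e_1$ and $e_2$. The result $M'$ is a matching of $G$ with a positive even number of crossing edges.

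In both cases we can list $M'$ cyclically as edges $u_1v_1,\ldots,u_rv_r$ of $H$, with either end written first, so that $v_j$ and $u_{j+1}$ always lie in the same part. To do so, list the edges inside $U_1$, then one crossing edge, then the edges inside $U_2$, and then the remaining crossing edges, traversed back and forth.

For $j=1,\ldots,r$ in turn, join $v_j$ to $u_{j+1}$ by Claim \ref{CLM-join}. Here $W$ consists of the copies in $R$ of all vertices of $G$ that lie on $M'$ or on an earlier path, so $|W|\leqslant42r\leqslant n/300$. We obtain a cycle of $H$ through $M'$, of order at most $42r\leqslant42(|M|+2)$, that uses at most one copy of each vertex. This is the required antidirected cycle.
\end{proof}

The matching to which we apply Lemma \ref{LEM-connect} will consist of absorbers of the following kind.

\begin{definition}
An edge $x'y'$ of $G$ \emph{absorbs} an edge $xy$ of $G$ if $xy',x'y\in E(G)$, where $x'=x$ and $y'=y$ are allowed. An edge is \emph{good} if at least $n^2/1000$ edges absorb it, and \emph{bad} otherwise.
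\end{definition}

\begin{lemma}\label{LEM-bad}
Every vertex of $G$ lies on at most $0.072n$ bad edges.
\end{lemma}

\begin{proof}
Fix $x$, and let $Y$ be the set of heads of the bad edges with tail $x$. Count the triples $(x',y,y')$ with $y,y'\in Y$ and $x'y,x'y'\in E(G)$. In each of them $x'y'$ absorbs the bad edge $xy$, so there are at most $|Y|n^2/1000$ triples. On the other hand, by the Cauchy--Schwarz inequality their number is
$$\sum_{x'\in V(G)}d^+(x',Y)^2\geqslant\frac1n\Big(\sum_{y\in Y}d^-(y)\Big)^2\geqslant\frac{|Y|^2n}{36}.$$
Hence $|Y|\leqslant0.036n$. By symmetry, at most $0.036n$ bad edges have head $x$.
\end{proof}

\begin{lemma}\label{LEM-absorb}
Let $t=n/\sqrt{\log n}$. There is an antidirected cycle $L$ of order $O(t)$ such that every good edge of $G$ is absorbed by at least $t/3000$ edges of $L$.
\end{lemma}

\begin{proof}
Select each edge of $G$ independently with probability $p=t/n^2$. By Lemma \ref{LEM-chernoff} and the union bound, with probability $1-o(1)$ at most $t$ edges are selected and every good edge is absorbed by at least $t/2000$ of them. The expected number of pairs of selected edges with a common vertex is at most $p^2n^3=n/\log n$. By Markov's inequality, with probability at least $1/2$ there are at most $2n/\log n=o(t)$ such pairs.

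Fix an outcome with all these properties and delete one edge from each such pair. This leaves a matching $M$ with $|M|\leqslant t$ in which every good edge has at least $t/2000-o(t)$ absorbers. Now apply Lemma \ref{LEM-connect} to $M$.
\end{proof}

It remains to cover the vertices outside $L$ and insert them.

\begin{proof}[{\bf Proof of Theorem \ref{THM-main}}]
Take $t$ and $L$ from Lemma \ref{LEM-absorb}, and put $V'=V(G)\setminus V(L)$. Both $n$ and $|V(L)|$ are even, so $|V'|=2k$ for an integer $k$, and $2k=n-o(n)$. Define two undirected graphs $F\subseteq F'$ on $V'$. The edges of $F$ are the pairs joined by a good edge of $G$, and the edges of $F'$ are all pairs not joined by a bad edge of $G$.

If $uv\in E(F')\setminus E(F)$, then $u$ and $v$ are non-adjacent in $G$. So (\ref{EQ-ore}) and Lemma \ref{LEM-bad} give
$$d_F(u)+d_F(v)\geqslant3n/2-0.144n-o(n)\geqslant4n/3\geqslant8k/3.$$
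Also, every vertex has degree at least $n-0.072n-o(n)\geqslant4k/3$ in $F'$. We may therefore apply Lemma \ref{LEM-closure} both to $F\subseteq F'$ and to $F'\subseteq K_{2k}$, which yields
$$\PM(F)\geqslant16^{-2k}\PM(K_{2k})=2^{-8k}\cdot1\cdot3\cdots(2k-1)\geqslant2^{-8k}k!.$$
By Lemma \ref{LEM-cover}, $V'$ is covered by vertex-disjoint antidirected cycles and single edges $Z_1,\ldots,Z_q$ of $G$, all of whose edges are good, where $q=O(n/\log n)=o(t)$.

Choose an edge $x_jy_j$ in each $Z_j$. Let $P_j=Z_j-x_jy_j$ if $Z_j$ is a cycle, and let $P_j=Z_j$ otherwise. Then $P_j$ is an antidirected path through all vertices of $Z_j$, whose ends are the source $x_j$ and the sink $y_j$. Since $q\leqslant t/3000$, we can greedily choose distinct edges $x_j'y_j'$ of $L$ such that $x_j'y_j'$ absorbs $x_jy_j$. For each $j$, replace the edge $x_j'y_j'$ of $L$ by the path formed by $x_j'y_j$, $P_j$ and $x_jy_j'$. Sources remain sources and sinks remain sinks, so the result is an antidirected Hamilton cycle of $G$.
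\end{proof}

\section{Proof of Proposition \ref{PROP-sharp}}\label{SEC-sharp}

\begin{proof}
Both examples are from \cite{CWWZ}. Take independent sets $B,D$ and a tournament on a set $C$ that is as regular as possible, and add all edges from $D$ to $B$, from $B$ to $C$ and from $C$ to $D$.

For $n=4s+2$, let $|B|=|D|=s+1$ and $|C|=2s$. The out-degrees in $D$ and the in-degrees in $B$ equal $s+1$, and all other semidegrees are at least $2s$. All edges from $D$ to $B$ are present, so $\sigma_{+-}(G)\geqslant3s+1$. These edges form a component of $H$, so an antidirected cycle that meets $C$ uses none of them. On an antidirected Hamilton cycle, $B\cup D$ would thus be an independent set of more than $n/2$ vertices, which is impossible.

For $n=4s$, let $|B|=|D|=s$ and $|C|=2s-1$. Add a vertex $a$, all edges from $D$ to $a$ and from $a$ to $B$, and one in-neighbor and one out-neighbor of $a$ in $C$. The out-degrees in $D\cup\{a\}$ and the in-degrees in $B\cup\{a\}$ equal $s+1$, and all other semidegrees are at least $2s-1$. As before, $\sigma_{+-}(G)\geqslant3s$. Let $U_1=\{v^+:v\in D\cup\{a\}\}\cup\{v^-:v\in B\cup\{a\}\}$ and $U_2=V(H)\setminus U_1$. There are just two crossing edges, one at $a^+$ and one at $a^-$. An antidirected Hamilton cycle meets both parts, so it would use both edges and hence both copies of $a$, which is impossible.
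\end{proof}

\section{Conclusion}\label{SEC-conclusion}

Apart from Lemma \ref{LEM-cross}, the proof of Theorem \ref{THM-main} uses only $\sigma_{+-}(G)\geqslant3n/4$. That lemma also holds under the hypothesis $\delta^0(G)\geqslant3n/8$. Indeed, its proof then gives $|B|,|D|\leqslant n/4$, and ends with either $d(a)+d(c)\leqslant3n/2-1$ or $d^+(w)\leqslant n/4+1$, both of which are impossible. For even $n$, the conditions $\delta^0(G)\geqslant3n/8$ and $\delta^0(G)\geqslant(3n-1)/8$ are equivalent. So the same argument proves the antidirected case of the theorem of Wang, Wang and Zhang \cite{WWZ}.

Cai, Wang, Wang and Zhang \cite{CWWZ} conjectured that $\sigma_{+-}(G)\geqslant(3n+2)/4$ forces Hamilton cycles of all orientations in large oriented graphs. Lemma \ref{LEM-cover} is specific to the antidirected orientation, and the present argument does not settle that conjecture.

\end{document}
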